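\documentclass[letterpaper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\V}{\mathcal{V}}
\newcommand{\gam}{\mathsf{g}}
\newcommand{\cc}{\text{c.c.}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\pol}{pol}
\newcommand\no[1]{\mathopen{:}#1\mathclose{:}}

\title{A supersymmetric winding condensate duality in every rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We extend the winding condensate dual of the supersymmetric $SL(2,\C)/SU(2)$ WZW model to $G/K$, where $G$ is any complex simple Lie group and $K$ is its maximal compact subgroup. The dual consists of linear dilatons, free fermions and one cylindrical $\beta\gamma$ system for each positive root, deformed by $\frac12(\dim G+\operatorname{rank}G)$ explicit winding operators. Taking the self-duality of Toda theory as input, we show that the sphere correlators of the two theories have the same residues at the poles generated by the condensate, for any number of arbitrary primaries and with spectral flow.}

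\begin{document}

\maketitle

\section{Introduction}

The purpose of this note is to extend the supersymmetric AdS$_3$ duality of \cite{Narra} from $SL(2,\C)$ to an arbitrary complex simple group $G$. That duality, like its bosonic predecessor \cite{JS,HJK}, replaces the $SL(2,\C)/SU(2)$ WZW model by a linear dilaton and a cylindrical $\beta\gamma$ system, deformed by two winding operators. Its dynamical support is the calculation of \cite{HJK}, which matches the residues of two- and three-point functions of unflowed operators with $m=\bar m$.

Gauging a $U(1)$ gives the FZZ duality \cite{KKK} or its $\N=2$ version \cite{HK}. For these cosets more is known. Hikida and Schomerus \cite{HS} derived the FZZ duality on any closed surface by combining the $H_3^+$--Liouville relation \cite{RT} with the self-duality of Liouville theory. Creutzig and Hikida \cite{CH1,CH2} used the self-duality of Toda theory in the same way to treat $\mathfrak{sl}(L+1)/(\mathfrak{sl}(L)\times\mathfrak u(1))$. However, the reduction to Toda theory used there \cite{CGHL} requires vertex operators which are independent of the fields attached to non-simple roots. This suffices for those cosets but not for the WZW model itself. To our knowledge, no winding condensate dual of a higher rank WZW model has been given.

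We will construct one for the supersymmetric WZW model on $G/K$, with $K$ the maximal compact subgroup. If $G$ has rank $r$ and $\ell$ positive roots, the dual has $r$ linear dilatons, $\ell$ cylindrical $\beta\gamma$ systems and $\dim G$ free fermions. The cylinders form an open torus $(\C^*)^\ell$ in the flag manifold at the boundary of $G/K$, and there are $\ell+r$ winding operators which restore the divisors missing from this torus. Of these, $2r$ are exponentials, as in AdS$_3$. The other $\ell-r$ have no counterpart in rank one. They take the form
\begin{equation}
    \V=(\text{winding operator})\times\delta^2(1+U),
\end{equation}
where $U$ is a monomial in the torus coordinates. The potential is given in (\ref{potential}) and the exact couplings in (\ref{couplings}). The main result is (\ref{duality}), the equality of residues for any number of arbitrary primaries on the sphere. The duality of \cite{Narra} is the case $G=SL(2,\C)$.

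The argument has two parts of different status. The first expresses the WZW residues as integrals over holomorphic maps to the flag manifold, the analogues of the worldsheet instantons of \cite{MO}. It is a path integral derivation of the kind given in \cite{HS,CH1}, and it takes Toda self-duality as an input. The second shows that these integrals equal those of the winding condensate. This is an exact change of variables in finite dimensions, which we prove in full.

Several ingredients are borrowed. Restoring a divisor by a winding operator is the holomortex construction of Frenkel and Losev for toric targets \cite{FL}, whose relation to $\beta\gamma$ bosonization \cite{FMS} is explained in \cite{FLN}. Our coordinates on the space of holomorphic maps are those of \cite{FKMM,BDF}. The torus and the monomials $U$ come from the cluster structure of \cite{BFZ}, although we will not need any cluster theory.

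Section \ref{review} reviews the WZW model and Toda duality. Section \ref{extend} defines the winding condensate, derives the duality, and checks that the condensate has the symmetries of the WZW model.

\section{Review of the supersymmetric WZW model and Toda duality}\label{review}

\subsection{The supersymmetric $G/K$ WZW model}

We take $G$ simply connected and normalize the invariant form so that long roots have length squared two. The simple roots and coroots are $\alpha_i$ and $\alpha_i^\vee$, the Cartan matrix is $C_{ij}=(\alpha_i^\vee,\alpha_j)$, and the Chevalley generators are $e_{\pm i}$. We write $\varrho$ for the Weyl vector, $\varpi_i^\vee$ for the fundamental coweights and $\varrho^\vee=\sum_i\varpi_i^\vee$. The supersymmetric level is $k$, and\footnote{We take $k>0$ irrational so that distinct families of poles do not collide. Throughout, $d^2z$ is Lebesgue measure, so $\dbar z^{-1}=\pi\delta^2(z)$.}
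\begin{equation}
    b=\frac1{\sqrt k},\qquad k_i=\frac{2k}{(\alpha_i,\alpha_i)},\qquad \gam(x)=\frac{\Gamma(x)}{\Gamma(1-x)}.
\end{equation}
Let $N\subset G$ be the unipotent group generated by $x_i(y)=e^{ye_i}$. It has additive characters $\chi_i:N\to\C$, defined by $\chi_i(x_j(y))=\delta_{ij}y$.

The supersymmetric model is the product of $\dim G$ free fermions and a bosonic model at level $k+h^\vee$ \cite{DKPR}. As in \cite{Narra}, the fermions will be spectators, so everything below holds in both the NS and R sectors. We define the bosonic factor by its standard first-order action \cite{GMOMS,CH1},
\begin{equation}\label{WZW}
    S_{\rm WZW}=\frac1\pi\int d^2z\Big[\frac12(\D\phi,\dbar\phi)+\big(\langle B,\dbar n\,n^{-1}\rangle-\cc\big)\Big]+\sum_{i=1}^r\nu_i\int d^2z\,|B_i|^2e^{b(\alpha_i,\phi)}+S_{\rm fermi}.
\end{equation}
Here $n$ takes values in $N$, $B$ is a one-form valued in the dual of its Lie algebra, and $B_i=\langle B,e_i\rangle$. The $r$ scalars have propagator $-\ln|z|^2$ and background charge $b\varrho$, so $e^{(\alpha,\phi)}$ has weight $\frac12(\alpha,2b\varrho-\alpha)$. The affine primaries are
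\begin{equation}\label{primary}
    \Phi_\lambda[f]=f(n)\,e^{-b(\lambda,\phi)},
\end{equation}
where the wave function $f$ need not be holomorphic. Normalizable states have $\lambda+\varrho$ imaginary and $f\in L^2(N)$.

Choose coordinates $v_a$ on $N$ along the positive roots $\theta_a$, with conjugate momenta $P_a(\zeta)v_c(z)\sim\delta_{ac}/(\zeta-z)$. The bosonic currents $J^\mu$ are then the Wakimoto currents, which are linear in $P$, $\D v$ and $\D\phi$ with coefficients polynomial in $v$ \cite{Frenkel}. The Cartan currents and the supercurrent are
\begin{equation}\label{currents}
    H=\sqrt k\,\D\phi-\sum_a\theta_a\no{P_av_a},\qquad T_F\propto\sum_\mu\psi^\mu\Big(J^\mu+\frac13J_\psi^\mu\Big),
\end{equation}
where $\mu$ labels an orthonormal basis and $J_\psi^\mu$ is the bilinear current that rotates the fermions.

\subsubsection{Spectral flow}

Spectral flow by a coweight $\omega$ multiplies an operator of definite Cartan charges by $\exp\int(\omega,H)$ and its antiholomorphic partner. The current $H$ has a regular OPE with the interaction. All of the flow in a correlator can therefore be moved to $z=\infty$, at the cost of a known product of powers of the distances between the operators. The same will be true of the winding condensate, with the same factor.

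It is thus enough to consider unflowed primaries together with a flowed vacuum at infinity, which we denote by $\langle\cdots\rangle_\omega$. This vacuum inserts $e^{\sqrt k(\omega,\phi)}$ and changes the boundary condition to
\begin{equation}\label{growth}
    v_a(z)=O(z^{m_a}),\qquad m_a=(\omega,\theta_a).
\end{equation}
Following \cite{HS,CH1}, we use a global Weyl rotation to make $\omega$ dominant. Then $m_a\geq0$, which we assume from now on.

\subsection{Toda theory}\label{toda}

Toda theory has $r$ scalars $\varphi$ with background charge $Q=b\varrho+\varrho^\vee/b$ and potential $\sum_i\nu_ie^{b(\alpha_i,\varphi)}$. We need its self-duality in the following form. Let $d=\sum_id_i\alpha_i^\vee$ with $d_i\in\Z_{\geq0}$. A correlator of exponentials has a pole when their total charge is $2Q-d/b$, and the residue is the free correlator with the insertion
\begin{equation}\label{selfdual}
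    \prod_i\frac1{d_i!}\Big(-\tilde\nu_i\int d^2w\,e^{(\alpha_i^\vee,\varphi)/b}\Big)^{d_i},\qquad \pi\tilde\nu_i\,\gam(k_i)=\big(\pi\nu_i\,\gam(1/k_i)\big)^{k_i}.
\end{equation}
The residue is taken in all $r$ components of the charge. We normalize the zero mode measure, here and below, so that a neutral term in a perturbative expansion contributes exactly its free correlator to the residue.

In rank one, (\ref{selfdual}) is a property of the exact solution of Liouville theory \cite{Teschner}. For $\mathfrak{sl}(L)$ it is stated in eqs.\ (1.23)--(1.26) of \cite{FateevLitvinov}, and the relation between the couplings for unequal root lengths is eq.\ (7) of \cite{ABFKR}. The exact reflection amplitudes and structure constants in those papers are self-dual. For general correlators in higher rank, self-duality is a standard assumption which we adopt without proof.

\section{Extending the duality}\label{extend}

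\subsection{The winding condensate}

Fix a reduced word for the longest element of the Weyl group and prepend the letters $1,\dots,r$. This gives a sequence $(i_1,\dots,i_{r+\ell})$ with $i_a=a$ for $a\leq r$. Let $a^+$ and $a^-$ be the next and previous positions carrying the same letter as $a$. We call $a$ \emph{initial} if $a\leq r$, \emph{final} if $a^+$ does not exist, and \emph{intermediate} otherwise. There are $r$, $r$ and $\ell-r$ positions of these three kinds.

Let $s_i\in G$ be the matrix $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ in the $i$th $SL(2)$ subgroup, and set $\tau_a=s_{i_{r+1}}\cdots s_{i_a}$, $\tau_r=1$. As $a$ runs from $r+1$ to $r+\ell$, the roots $\theta_a=\tau_{a-1}\alpha_{i_a}$ run once over the positive roots. We define two sets of coordinates on $N$ by
\begin{equation}\label{coordinates}
    n=\prod_{a>r}\tau_{a-1}\,x_{i_a}(v_a)\,\tau_{a-1}^{-1},\qquad X_a=\chi_{i_a}\big([n\tau_{a-1}]_+\big).
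\end{equation}
The product is ordered from left to right, and $[g]_+\in N$ is the last factor of the Gauss decomposition $g\in N_-TN$.

To relate the two, write $n\tau_{a-1}=(n_{<a}\tau_{a-1})\,x_{i_a}(v_a)\,\tilde n$, where $n_{<a}$ contains the factors before $a$. The element $\tilde n$ is built from positive roots other than $\alpha_{i_a}$, so $\chi_{i_a}(\tilde n)=0$. Hence
\begin{equation}\label{triangular}
    X_a=v_a+R_a(v_{r+1},\dots,v_{a-1})
\end{equation}
for rational functions $R_a$. The change of variables is therefore birational, and Haar measure is $\prod d^2v_a=\prod d^2X_a$. Under conjugation by the Cartan torus $T$, both $v_a$ and $X_a$ have weight $\theta_a$.

The free theory consists of $\phi$, the fermions, and a cylindrical $\beta\gamma$ system with $X_a=e^{\gamma_a}$ for each $a>r$. We take $\gamma_a(z)\beta_c(0)\sim\delta_{ac}/z$, and the stress tensor of the bosons is
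\begin{equation}\label{stress}
    T=-\frac12(\D\phi,\D\phi)+b(\varrho,\D^2\phi)-\sum_{a>r}\Big(\beta_a\D\gamma_a+\frac12\D^2\gamma_a\Big).
\end{equation}
Its central charge is $r+12b^2(\varrho,\varrho)+2\ell=(k+h^\vee)\dim G/k$, as required. The basic winding operator is
\begin{equation}
    E_a=e^{\sigma_a+\bar\sigma_a},\qquad \sigma_a=\frac12\gamma_a-\int^z\beta_a,\qquad \sigma_a(z)\gamma_a(0)\sim\sigma_a(z)\sigma_a(0)\sim\ln z.
\end{equation}
It creates a zero of $X_a$, while $E_a^{-1}$ creates a pole.

For $a$ not final, define the monomial
\begin{equation}\label{U}
    U_a=X_aX_{a^+}\prod_{a<c<a^+}X_c^{\,C_{i_ci_a}},
\end{equation}
with the convention that $X_c=1$ for $c\leq r$. The winding condensate is the theory with action $S_{\rm free}-\sum_a\mu_a\int d^2z\,\V_a$, where
\begin{equation}\label{potential}
    \V_a=\begin{cases}
    \no{E_{a^+}^{-1}\,|U_a|^{-2k_a}\,e^{\sqrt k(\alpha_a^\vee,\phi)}}&a\text{ initial},\\[2pt]
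    \no{E_aE_{a^+}^{-1}\,\delta^2(1+U_a)}&a\text{ intermediate},\\[2pt]
    E_a&a\text{ final}.
    \end{cases}
\end{equation}
The delta function is a superposition of ordinary exponentials,
\begin{equation}\label{mellin}
    \delta^2(1+U)=\sum_{m\in\Z}\int_\R\frac{ds}{(2\pi)^2}\,(-1)^m\,U^{(is+m)/2}\,\bar U^{(is-m)/2}.
\end{equation}

Each $\V_a$ is a $(1,1)$ primary. Indeed, by (\ref{stress}), $e^{q\sigma+p\gamma}$ has weight $\frac12q(q+1)+qp$. A final operator thus has weight $1$, and an initial one has weight $k_a+(1-k_a)=1$. In an intermediate one, the term $U_a^p$ has weight $(1+p)-p=1$ for every $p$.

The free correlators are as follows. Suppose $E_a^{-1}$ is inserted at points $w_s$ and $E_a$ at points $w'_t$. The flowed vacuum is $e^{m_a(\gamma_a-\sigma_a)}$ times its conjugate, so the number of points $w'_t$ must exceed the number of points $w_s$ by $m_a$. The path integral then sets
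\begin{equation}\label{rational}
    X_a(z)=u\,\frac{\prod_t(z-w_t')}{\prod_s(z-w_s)}
\end{equation}
and supplies the weight
\begin{equation}\label{weight}
    d^2u\,|u|^{2m_a}\left|\frac{\Delta(w)\Delta(w')}{\prod_{s,t}(w_s-w_t')}\right|^2,
\end{equation}
where $\Delta$ is the Vandermonde determinant. Here the background charge has converted the zero mode measure $d^2u/|u|^2$ into $d^2u$. Normal ordering means that when $X_a$ is evaluated at one of its own zeros or poles, the singular or vanishing factor of (\ref{rational}) is omitted.

We map the primary (\ref{primary}) to the same expression with $n$ written in terms of the $X_a$. Since Haar measure is $\prod d^2X_a$, a basis of normalizable states is given by the exponentials
\begin{equation}
    e^{-b(\lambda,\phi)}\prod_{a>r}e^{p_a\gamma_a+\bar p_a\bar\gamma_a},\qquad p_a-\bar p_a\in\Z,\quad p_a+\bar p_a\in-1+i\R.
\end{equation}

Consider a correlator of $M\geq3$ primaries. A term with $d_a$ insertions of each $\V_a$ conserves winding if $d_a=d_{a^-}+m_a$ for all $a>r$. It is neutral under $\phi$, and so produces a pole, if
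\begin{equation}\label{pole}
    \sum_{A=1}^M\lambda_A+2\varrho=k(d+\omega),\qquad d=\sum_{i=1}^rd_i\alpha_i^\vee.
\end{equation}
Exactly one term contributes for each $d$, and we write $\Res_d$ for the corresponding residue. The duality states that for all $M$, $d$, dominant $\omega$ and wave functions $f_A$,
\begin{equation}\label{duality}
    \Res_d\Big\langle\prod_A\Phi_{\lambda_A}[f_A](z_A)\Big\rangle_\omega^{\rm WZW}=\Res_d\Big\langle\prod_A\Phi_{\lambda_A}[f_A](z_A)\Big\rangle_\omega^{\rm condensate},
\end{equation}
provided that
\begin{equation}\label{couplings}
    \mu_i=\frac{k_i^2}{\pi^2}\big(\pi\nu_i\,\gam(1/k_i)\big)^{k_i}\quad(i\leq r),\qquad\mu_a=1\quad(a>r).
\end{equation}

\subsection{Dualizing the WZW model}\label{dualizing}

The reductions of \cite{HS,CGHL} integrate over $n$ first, which is practical only for special $f_A$. We instead integrate over $\phi$ first, at fixed $B$ and $n$. The wave functions play no part in this integral, and the action (\ref{WZW}) is a Toda action with position-dependent couplings $\nu_i|B_i|^2$. The shift
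\begin{equation}\label{shift}
    \varphi=\phi+\frac1b\sum_i\varpi_i^\vee\ln|B_i|^2
\end{equation}
makes the couplings constant. Because $B_i$ is a one-form, it also raises the background charge from $b\varrho$ to $Q$. The cross term in the kinetic energy is a source linear in $\varphi$, that is, a smeared insertion of exponentials.

We apply (\ref{selfdual}) to this Toda correlator and then undo the shift. Since $(\alpha_i^\vee,\varpi_j^\vee)/b^2=k_i\delta_{ij}$, the pole lies at (\ref{pole}), and its residue is the correlator at $\nu_i=0$ with the insertion
\begin{equation}\label{second}
    \prod_i\frac1{d_i!}\Big(-\tilde\nu_i\int d^2w\,|B_i|^{2k_i}e^{\sqrt k(\alpha_i^\vee,\phi)}\Big)^{d_i}.
\end{equation}
The position of the pole does not depend on $B$ or $n$, and we take the residue inside the remaining path integral.

For one class of correlators, neither the smeared source nor this interchange is needed. Take $\omega=0$, $f_1=\delta(n)$, and $f_A=\exp(\sum_i\xi_{Ai}\chi_i-\cc)$ for $A\geq2$. Integrating over $n$ sets
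\begin{equation}
    B_i(w)=\sum_{A\geq2}\xi_{Ai}\Big(\frac1{z_A-w}-\frac1{z_1-w}\Big),
\end{equation}
and (\ref{shift}) produces an ordinary Toda correlator, as in \cite{CGHL}. In rank one these wave functions determine every correlator, and \cite{HS} gives the version with spectral flow. For AdS$_3$, therefore, the only input is the self-duality of Liouville theory.

Returning to general $f_A$, we use the Fourier transform
\begin{equation}\label{fourier}
    |B_i|^{2k_i}=\frac1{\pi\,\gam(-k_i)}\int\frac{d^2y}{|y|^{2k_i+2}}\,e^{yB_i-\bar y\bar B_i},
\end{equation}
defined by continuation in $k_i$. Since $\gam(k_i)\gam(-k_i)=-1/k_i^2$, the coefficient $-\tilde\nu_i/\pi\gam(-k_i)$ is the coupling $\mu_i$ of (\ref{couplings}). The field $B$ now appears linearly in the exponent, and integrating it out imposes
\begin{equation}
    \dbar n\,n^{-1}=\pi\sum_{i=1}^r\sum_{s=1}^{d_i}y_{is}\,e_i\,\delta^2(z-w_{is}).
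\end{equation}
Only one generator appears near each $w_{is}$, so there is no ordering ambiguity. The equation says that $n(z)$ is holomorphic away from these points, and that near each of them
\begin{equation}\label{elementary}
    n(z)=x_i\Big(\frac{y_{is}}{z-w_{is}}\Big)\times(\text{regular}).
\end{equation}
We call this an \emph{elementary pole} of type $i$ with residue $y_{is}$.

The equation can be solved one root at a time, in order of increasing height. Each step prescribes the principal parts of one $v_a$, subject to (\ref{growth}). Because $m_a\geq0$, a solution always exists, and it is unique up to a polynomial of degree at most $m_a$. The functional Jacobian is triangular with $\dbar$ on the diagonal, and so is a constant which we absorb into the normalization. Write $\pol v_a$ for the polynomial part of the rational function $v_a$, and $d^2(\pol v_a)$ for Lebesgue measure on its $m_a+1$ coefficients. The left side of (\ref{duality}) is then
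\begin{equation}\label{instanton}
    I_d=\prod_i\frac{\mu_i^{d_i}}{d_i!}\int\prod_{i,s}\frac{d^2w_{is}\,d^2y_{is}}{|y_{is}|^{2k_i+2}}\prod_{a>r}d^2(\pol v_a)\;\mathcal K\prod_Af_A\big(n(z_A)\big),
\end{equation}
where $\mathcal K$ is the free correlator of $\phi$,
\begin{equation}
    \mathcal K=\prod_{A<A'}|z_A-z_{A'}|^{-2(\lambda_A,\lambda_{A'})/k}\prod_{A,i,s}|z_A-w_{is}|^{2(\lambda_A,\alpha_i^\vee)}\prod_{(i,s)<(j,t)}|w_{is}-w_{jt}|^{-2k(\alpha_i^\vee,\alpha_j^\vee)}.
\end{equation}

\subsection{Matching the correlators}\label{matching}

We now prove that the right side of (\ref{duality}) also equals $I_d$. Both are Coulomb-type integrals, defined as usual by analytic continuation. We will identify their domains up to sets of measure zero and show that the integrands agree, so the identity holds with any common prescription for the divergences.

\paragraph{One reflection.} Suppose that $n(z)$ has only elementary poles, at distinct points. Let $\chi=\chi_i(n)$, and suppose that its zeros are simple and lie away from the poles of $n$. We claim that $n'=[ns_i]_+$ again has only elementary poles, and that:
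\begin{itemize}
    \item[(a)] its poles of type $i$ are the zeros of $\chi$, with $\chi_i(n')=-1/\chi$;
    \item[(b)] its poles of type $j\neq i$ are those of $n$, with the residue at $w$ multiplied by $\chi(w)^{-C_{ij}}$.
\end{itemize}
Write $n=x_i(\chi)\hat n$, where $\hat n$ lies in $\ker\chi_i$, a subgroup normalized by $s_i$. The $SL(2)$ identity $x_i(\chi)s_i=e^{e_{-i}/\chi}\,\chi^{\alpha_i^\vee}x_i(-1/\chi)$ gives two expressions for $n'$:
\begin{equation}\label{reflection}
    n'=x_i(-1/\chi)\,s_i^{-1}\hat ns_i=\chi^{-\alpha_i^\vee}e^{-e_{-i}/\chi}\,n\,s_i.
\end{equation}
By (\ref{elementary}), the poles of $\chi$ are exactly the poles of $n$ of type $i$, and $\hat n$ is regular there. The first expression shows that $n'$ is regular at these points and has an elementary pole at each zero of $\chi$, which is (a). Near a pole of type $j\neq i$, $\chi$ is regular and nonzero. In the second expression we can move $x_j(y/(z-w))$ to the far left, because $[e_{-i},e_j]=0$. Passing through $\chi^{-\alpha_i^\vee}$ multiplies its argument by $\chi^{-C_{ij}}$, which gives (b).

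\paragraph{Following the word.} Let $n_a=[n\tau_a]_+$, so that $n_a=[n_{a-1}s_{i_a}]_+$ and $X_a=\chi_{i_a}(n_{a-1})$. For $a>r$, denote the zeros of $X_a$ by $w_{as}$. For $a\leq r$, the points $w_{as}$ are the original poles. By (a) and (b), $X_{a^+}$ has simple poles at the $w_{as}$ and no others in the finite plane.

To find the residues, note that just after step $a$ the poles of type $i_a$ have residues $-1/X_a'(w_{as})$ if $a>r$. If $a$ is initial, they start as $y_{as}$. Each reflection $c$ between $a$ and $a^+$ multiplies them by $X_c^{-C_{i_ci_a}}$. Comparing with (\ref{U}), we find
\begin{equation}\label{constraints}
    \no{U_a}(w_{as})=\begin{cases}y_{as}&a\text{ initial},\\-1&a\text{ intermediate}.\end{cases}
\end{equation}
This is the origin of the delta functions in (\ref{potential}).

\paragraph{Zero modes.} Fix the original $(w_{is},y_{is})$. We show by induction on $a$ that $v_a(z)$ and $X_a(z)$ depend only on the polynomials $\pol v_c$ with $c\leq a$, and that the hypothesis on the zeros of $X_a$ holds almost everywhere.

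Assume this for all earlier steps. The principal parts of $X_a$ are then fixed by earlier data through (\ref{constraints}). By (\ref{triangular}),
\begin{equation}
    \pol X_a=\pol v_a+\pol R_a,
\end{equation}
where $R_a$ also depends only on earlier data. Since $R_a$ has weight $\theta_a$, it is generically $O(z^{m_a})$. Thus $\pol v_a\mapsto\pol X_a$ is a translation of the space of polynomials of degree at most $m_a$. This determines $X_a$, and hence $v_a=X_a-R_a$. The constant term of $X_a$ is free, so for almost all values its zeros are simple and avoid all earlier points. This completes the induction.

It follows that a generic solution $n(z)$ is the same thing as a generic collection of rational functions $X_a=O(z^{m_a})$, with simple poles at the $w_{a^-s}$, obeying (\ref{constraints}). Moreover,
\begin{equation}\label{zeromodes}
    \prod_{a>r}d^2(\pol v_a)=\prod_{a>r}d^2(\pol X_a).
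\end{equation}

\paragraph{The Jacobian.} Let $X=\mathsf Q/\mathsf P$ have the form (\ref{rational}), with $\mathsf P=\prod_{s=1}^{q}(z-w_s)$ fixed and $\deg\mathsf Q=q+m$. Denote its residues by $\mathsf r_s$. Division with remainder, $\mathsf Q=\mathsf P\pol X+\mathsf R$, has unit Jacobian. The map from $\mathsf R$ to $\mathsf r_s=\mathsf R(w_s)/\mathsf P'(w_s)$ has determinant $\pm\Delta(w)^{-1}$. Passing from the coefficients of $\mathsf Q$ to its roots therefore gives
\begin{equation}
    d^2(\pol X)\prod_sd^2\mathsf r_s=\frac{|u|^{2(q+m)}}{(q+m)!}\left|\frac{\Delta(w')}{\Delta(w)}\right|^2d^2u\prod_td^2w_t'.
\end{equation}
We also have $\prod_s\mathsf r_s=\pm u^q\prod_{s,t}(w_s-w_t')/\Delta(w)^2$, and so
\begin{equation}\label{jacobian}
    d^2(\pol X)\prod_s\frac{d^2\mathsf r_s}{|\mathsf r_s|^2}=\frac{\prod_td^2w_t'}{(q+m)!}\;d^2u\,|u|^{2m}\left|\frac{\Delta(w)\Delta(w')}{\prod_{s,t}(w_s-w_t')}\right|^2.
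\end{equation}
This is a variant of the Jacobian used in \cite{RT,HS}.

\paragraph{Comparing the integrals.} Consider the term of the condensate expansion which gives $\Res_d$. The initial operators supply $\mathcal K$, the integrals over $w_{is}$, and the prefactor of (\ref{instanton}).

For each $a>r$, the operator $\V_a$ supplies $\prod_td^2w_{at}/d_a!$, and the $a$th cylinder supplies (\ref{weight}). Together these form the right side of (\ref{jacobian}) for $X=X_a$, with poles at $w_{a^-s}$. We replace them by the left side, in order of increasing $a$. At a pole of $X_a$, the value of $\no{U_{a^-}}$ is $\mathsf r_s$ times a factor which depends only on the earlier $X_c$. Hence $d^2\mathsf r_s/|\mathsf r_s|^2=d^2U/|U|^2$.

If $a^-$ is initial, $\V_{a^-}$ contributes $|U|^{-2k_{a^-}}$. Renaming $U$ as $y$ gives the $y$ integral of (\ref{instanton}). If $a^-$ is intermediate, $\V_{a^-}$ contributes a delta function, and
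\begin{equation}
    \int\frac{d^2U}{|U|^2}\,\delta^2(1+U)=1.
\end{equation}
Thus (\ref{constraints}) is imposed with unit Jacobian. The remaining measure is (\ref{zeromodes}), and the wave functions are evaluated on the same $n(z_A)$. The condensate residue is therefore $I_d$, which completes the derivation of (\ref{duality}). In particular, it does not depend on the choice of reduced word.

\subsection{Recovering the symmetries}\label{symmetries}

Only the Cartan symmetry is manifest in (\ref{potential}). We now exhibit the rest, without using Toda duality. The bosonization formula $\Pi_a=\no{X_a^{-1}\D\sigma_a}$ gives a field conjugate to $X_a$ \cite{FMS}. Set
\begin{equation}\label{momenta}
    P_c=\sum_a\frac{\D X_a}{\D v_c}\,\Pi_a.
\end{equation}
By (\ref{triangular}), the coefficient of $\Pi_a$ involves only the $X_{a'}$ with $a'<a$. There are thus no self-contractions or double contractions, and $(P,v)$ have canonical OPEs. Substituting them into the Wakimoto currents and (\ref{currents}) realizes the $\N=1$ current algebra in the free theory. For example,
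\begin{equation}
    H=\sqrt k\,\D\phi+\sum_a\theta_a\,\D(\gamma_a-\sigma_a).
\end{equation}
The operators $E_a$ are neutral under $H$. Summing $\tau_c\alpha_i=\tau_{c-1}\alpha_i-C_{i_ci}\theta_c$ along the word shows that $U_a$ has $T$-weight $0$ if $a$ is intermediate and $\alpha_a$ if $a$ is initial. Since $k_a\alpha_a=k\alpha_a^\vee$, every $\V_a$ has a regular OPE with $H$.

To see that the other currents are conserved, we extend section \ref{matching} to one insertion of a current. Insertions of $v$, $\D v$ and $\D\phi$ are already covered. In (\ref{instanton}), inserting $P_c(\zeta)$ means varying $v_c$ to first order by a pole $1/(\zeta-z)$. This gives $X_a$ the pole $(\D X_a/\D v_c)(\zeta)/(\zeta-z)$, and leaves the derivations of (\ref{constraints}) and (\ref{zeromodes}) unchanged. In view of (\ref{momenta}), we only need to show that $\Pi(\zeta)$ acts in the condensate as the variation $\delta X(z)=1/(\zeta-z)$.

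By Wick's theorem, $\Pi(\zeta)$ gives two terms. Its contraction with the winding operators multiplies the integrand by $X'(\zeta)/X(\zeta)^2$. Its contraction with $\gamma$ is the variation
\begin{equation}
    \delta X(z)=\frac{X(z)}{X(\zeta)(\zeta-z)}=\frac1{\zeta-z}+\frac{\mathcal LX(z)}{X(\zeta)},\qquad \mathcal LX(z)=\frac{X(z)-X(\zeta)}{\zeta-z}.
\end{equation}
The linear vector field $\mathcal L$ rescales each residue and acts nilpotently on $\pol X$, so it preserves the measure (\ref{jacobian}). Since $\mathcal LX(\zeta)=-X'(\zeta)$, the divergence of $\mathcal L/X(\zeta)$ is $X'(\zeta)/X(\zeta)^2$. The two unwanted terms therefore combine into a total derivative, which drops out as usual in a Coulomb integral.

A current insertion can thus be evaluated with (\ref{second}) in place of the condensate. The operators in (\ref{second}) are the Wakimoto screening operators of the second kind, whose OPEs with all the currents are total derivatives \cite[ch.~7]{Frenkel}. The residues of the condensate consequently obey the Ward identities of the currents $J^\mu$. The supercurrent (\ref{currents}) is linear in $J^\mu$ and otherwise built from free fermions, so it is conserved as well.

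For $\omega=0$, global $G$ invariance can also be checked directly, which tests the exponents obtained from Toda duality. Extend $f_A$ to $N_-\backslash G$ by $f_A(tn)=|t^{\lambda_A}|^2f_A(n)$, and let $g(z)=\prod_{i,s}(z-w_{is})^{\alpha_i^\vee}\,n(z)$. Up to a factor independent of the integration variables,
\begin{equation}
    I_d\propto\int dn(\infty)\prod_{i,s}\frac{d^2w_{is}\,d^2y_{is}}{|y_{is}|^2}\,|F|^{-2k}\prod_Af_A\big(g(z_A)\big),
\end{equation}
where
\begin{equation}
    F=\prod_{i,s}y_{is}^{k_i/k}\prod_{(i,s)<(j,t)}(w_{is}-w_{jt})^{(\alpha_i^\vee,\alpha_j^\vee)}
\end{equation}
is the boundary equation of the space of based maps to the flag manifold \cite{BDF}. Invariance under $N$ is manifest, so it remains to check the reflections (\ref{reflection}).

Write $\chi$ in the form (\ref{rational}), with $u=\chi(\infty)$. Since $u\to-1/u$, the Haar measure $dn(\infty)$ is multiplied by $|u|^{-4}$. The measure $\prod d^2w\,d^2y/|y|^2$ is invariant, by (b) and the symmetry of (\ref{jacobian}) under $w\leftrightarrow w'$. In $F$, the factors of type $i$ alone form the $k_i/k$ power of $\pm u^{d_i}\prod(w_s-w_t')$. Each combination $y_{jt}\prod_s(w_{jt}-w_{is})^{C_{ij}}$ with $j\neq i$ enters with power $k_j/k$ and is multiplied by $u^{-C_{ij}}$. Hence $F\to\pm u^{-(\alpha_i^\vee,d)}F$, and the full measure is multiplied by $|u|^{2(\alpha_i^\vee,\,kd-2\varrho)}$. On the other hand, $f_A(gs_i)=|u|^{2(\alpha_i^\vee,\lambda_A)}f_A(g')$, where $g'$ is built from $n'$. The two factors agree precisely on the locus (\ref{pole}), so $I_d$ is invariant.

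\subsection{Examples}

For $G=SL(2,\C)$ there is one cylinder and no intermediate operator. The holomorphic parts of the two winding operators are $\V_1=e^{-\sigma-k\gamma+\sqrt{2k}\phi}$ and $\V_2=e^\sigma$. Define
\begin{equation}
    \rho=-\frac{\phi}{\sqrt2}+\frac{\sqrt k}2\gamma,\qquad Y=\sigma+\sqrt k\rho.
\end{equation}
The nonvanishing contractions are $\rho\rho\sim-\frac12\ln z$, $Y\gamma\sim\ln z$ and $YY\sim\frac{k+2}2\ln z$. The background charges in (\ref{stress}) combine into the linear dilaton $-\rho/\sqrt k$, and
\begin{equation}
    \V_2=e^{-\sqrt k\rho}e^{Y+\bar Y},\qquad\V_1=e^{-\sqrt k\rho}e^{-(Y+\bar Y)}.
\end{equation}
These are the fields and the potential of \cite{Narra}, whose cylinder coordinate is $\sqrt{k+2}\,\gamma$. The product $\mu_1\mu_2$ given by (\ref{couplings}) agrees with the coupling in eq.\ (4.1) of \cite{HJK}, with $\nu_1$ equal to their $\mu''$. In this case (\ref{duality}) extends the check of \cite{HJK} to any number of operators, to $m\neq\bar m$, and to spectral flow, as one would expect from the coset result of \cite{HS}.

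The first new case is $G=SL(3,\C)$. For the word $(1,2,1)$, the coordinates are given in terms of the matrix entries of $n$ by
\begin{equation}
    X_3=n_{12},\qquad X_4=n_{12}n_{23}-n_{13},\qquad X_5=n_{13}/n_{12}.
\end{equation}
The five winding operators are
\begin{gather}
    \V_1=E_3^{-1}|X_3|^{-2k}e^{\sqrt k(\alpha_1,\phi)},\qquad\V_2=E_4^{-1}|X_4/X_3|^{-2k}e^{\sqrt k(\alpha_2,\phi)},\nonumber\\
    \V_3=E_3E_5^{-1}\,\delta^2\Big(1+\frac{X_3X_5}{X_4}\Big),\qquad\V_4=E_4,\qquad\V_5=E_5.
\end{gather}
The operator $\V_3$ lets the string cross the divisor $n_{12}=0$. Since $n_{23}=X_4(1+U_3)/X_3$, the delta function is the condition for $n_{23}$ to stay finite there.

\section{Conclusion}

We have constructed a super-winding condensate for every complex simple group $G$, with the AdS$_3$ theory of \cite{Narra} as its rank one case. Its residues on the sphere are exactly the instanton integrals (\ref{instanton}), and they have the current algebra symmetry and $\N=1$ supersymmetry of the $G/K$ WZW model. Given Toda self-duality, the path integral argument of section \ref{dualizing} identifies them with the residues of the WZW correlators.

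As in \cite{HJK}, the equality is one of residues. We have not given a non-perturbative definition of the condensate away from the poles, and we have worked only on the sphere. The reflection argument is local on the worldsheet, so the main work in going to higher genus should lie in the treatment of the zero modes.

Since the potential commutes with the Cartan currents, it survives when they are gauged. In rank one this gives $\N=2$ Liouville theory \cite{Narra}. In higher rank it gives a candidate dual for the noncompact Kazama--Suzuki model \cite{KS} associated with the full flag manifold. An open problem is to write this dual in $\N=2$ superspace and compare it with a mirror construction along the lines of \cite{HK}.

\end{document}
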